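\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ex}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\begin{document}

\title{Countable Gaps in Analytic Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Aschenbrenner and van den Dries that maximal analytic Hardy fields are $\eta_1$. The corresponding theorem for arbitrary Hardy fields is not used; it follows from the same argument.
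\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Aschenbrenner, van den Dries, and van der Hoeven showed in \cite{fgh} that a countable gap in a Hardy field can always be filled in a larger Hardy field. Their germs are glued together from pieces and need not be analytic. The analytic version was then obtained by Aschenbrenner and van den Dries \cite{AD}:

\begin{theoremA}
Let $E$ be an analytic Hardy field and let $A,B\subseteq E$ be countable, possibly empty, with $A<B$. Then some analytic Hardy field extension of $E$ has an element $y$ with $A<y<B$.
\end{theoremA}

\noindent
In Hausdorff's terminology, every maximal analytic Hardy field is $\eta_1$. The proof in~\cite{AD} rests on the constructions of \cite{fgh}, which treat separately pseudocauchy sequences, the gap at infinity, ``wide'' gaps, and the remaining gaps in the value group; the last are classified by means of asymptotic couples \cite{couples}. In \cite{AD} the cases are revisited in order to replace the resulting germs by analytic ones.

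Our proof uses no result from \cite{AD,couples,fgh}. It has two constructions, and each asks only that a germ satisfy countably many strict differential inequalities. So both are instances of one glueing lemma (Section~\ref{s1}), in which analyticity comes at no extra cost. In Section~\ref{s2} we intersect nested balls. The new point there is Lemma~\ref{interp}, an interpolation argument that transfers estimates from elements of a Hardy field to arbitrary germs. In Section~\ref{s3} a single operation on convex subgroups replaces the classification of the remaining gaps, and in Section~\ref{s4} these gaps are all filled by one construction.

Besides classical facts on Hardy fields and Whitney's approximation theorem, we quote one result, Theorem~\ref{stable}. It is deep, resting on the book \cite{ADH} and the preprint \cite{max}, and it is equally a prerequisite of \cite{AD} and \cite{fgh}. It concerns algebraic differential equations and does not by itself fill gaps: it also holds for the field of transseries, which is not $\eta_1$.

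Several ideas are borrowed. The use of Whitney's theorem is from \cite{AD}, and glueing along slowly varying cutoffs is from \cite{fgh}. Treating balls first follows Alling~\cite{Alling}; for edges of convex subgroups see \cite{Kuhlmann}. Prescribing a high logarithmic derivative and integrating back is Sj\"odin's device \cite{S}, developed further in \cite{fgh}. The sequence~\eqref{tower} below is a logarithmic form of the sequence in ``Case~(b)'' of \cite{couples,fgh}, and Lemma~\ref{free} is a variant of \cite[Proposition~8.20]{fgh}.

\subsection*{Notations and conventions}
Germs are taken at $+\infty$, and $\Cc^\infty$, $\Cc^\omega$ are the rings of smooth and of analytic germs. A germ and a representative of it get the same name. Inequalities between germs are to hold eventually. We write $f\preceq g$ for $f=O(g)$, and $f\prec g$ if $g$ is eventually nonzero and $f/g\to0$; also $f\sim g$ means $f-g\prec g$. An \emph{analytic Hardy field} is a differential subfield of $\Cc^\omega$.

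\emph{Throughout, $H$ is a maximal analytic Hardy field.} We put
$$\cO:=\{h\in H: h\preceq1\},\qquad \fo:=\{h\in H:h\prec 1\},$$
and $H\{Y\}$ is the ring of differential polynomials over $H$. We use three basic facts; for the first two see \cite{Ros}.
\begin{itemize}
\item[(H1)] $H$ contains $\R$ and is closed under $\exp$, under $\log$ of positive elements, and under taking antiderivatives.
\item[(H2)] (L'H\^opital's rule.) Let $f,g\in H$, $g\ne0$, with $g\prec1$ or $1\prec g$. Then $f\preceq g$ implies $f'\preceq g'$, and $f\prec g$ implies $f'\prec g'$.
\item[(H3)] There is no $y\in\Cc^\omega$ such that $P(y)$ is eventually nonzero for every nonzero $P\in H\{Y\}$.
\end{itemize}
For (H3), note that such a $y$ would generate an analytic Hardy field properly containing $H$. For $s\in H$ with $s>\R$ we let $\delta_s$ be the derivation $f\mapsto f'/s'$.

\section{Glueing and Approximation}\label{s1}

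\noindent
We need the following case of \cite[Lemma~6]{Whitney}; see also \cite[\S1.6]{Nara}.

\begin{theorem}[Whitney]\label{whitney}
Let $\tau_0<\tau_1<\cdots$ tend to $\infty$, let $y$ be smooth on an open interval containing $[\tau_0,\infty)$, and let $d_k\in\N$ and $\eta_k>0$ for $k\in\N$. Then there is an analytic function $z$ on that interval with $|z^{(j)}-y^{(j)}|<\eta_k$ on $[\tau_k,\tau_{k+1}]$ for all $k$ and all $j\le d_k$.
\end{theorem}

\noindent
A \emph{condition} is an open set $U\subseteq\R^{d+2}$, for some $d$. A smooth function $y$ \emph{satisfies $U$ at $t$} if $\big(t,y(t),\dots,y^{(d)}(t)\big)\in U$, and a germ \emph{satisfies $U$} if it does so at all large $t$. Our conditions will be given by finitely many strict inequalities involving germs from $H$. It is understood that representatives of these germs are fixed on a half-line $(t_0,\infty)$ and that $t>t_0$ is part of the condition. Conditions $U_0,U_1,\dots$ are \emph{nested} if for each $k$ and all large $t$, satisfying $U_{k+1}$ at $t$ implies satisfying $U_k$ at $t$.

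\begin{lemma}\label{glue}
Let $U_0,U_1,\dots$ be nested conditions and $S_0,S_1,\ldots\subseteq H$, with $S_0\neq\emptyset$. Suppose that for each $k$, each $f\in S_k$, and all sufficiently large $\tau$ there is a smooth $g\colon[\tau,\infty)\to\R$ such that
\begin{enumerate}
\item[(i)] $g=f$ near $\tau$;
\item[(ii)] $g$ satisfies $U_k$ at every $t\ge\tau$;
\item[(iii)] the germ of $g$ lies in $S_{k+1}$.
\end{enumerate}
Then some analytic germ satisfies every $U_k$.
\end{lemma}

\begin{proof}
Start with an element of $S_0$ and apply the hypothesis repeatedly, each time to the germ just obtained. This gives functions $\gamma_k\colon[\tau_k,\infty)\to\R$ with $\gamma_{k+1}=\gamma_k$ near $\tau_{k+1}$. We take $\tau_{k+1}\ge\tau_k+1$ so large that $U_{k+1}$ implies $U_k$ at all $t\ge\tau_{k+1}$. The function $y$ that equals $\gamma_k$ on $[\tau_k,\tau_{k+1}]$ for each $k$ is smooth, extends smoothly to the left of $\tau_0$, and satisfies $U_k$ on $[\tau_k,\tau_{k+1}]$. This interval is compact and $U_k$ is open, so Theorem~\ref{whitney} gives an analytic $z$ that also satisfies $U_k$ on $[\tau_k,\tau_{k+1}]$, for each~$k$. Then $z$ satisfies $U_k$ on $[\tau_k,\infty)$.
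\end{proof}

\noindent
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\ell\in H$ with $\ell>\R$ and large $\tau$ we shall use the cutoff
\begin{equation}\label{cutoff}
\theta(t):=\chi\big(\ell(t)-\ell(\tau)\big)\qquad(t\ge\tau),
\end{equation}
which is $0$ near $\tau$ and eventually $1$.

\section{Nested Balls}\label{s2}

\noindent
A \emph{ball} is a set $a+\fm\cO$ with $a,\fm\in H$, $\fm>0$. Here is the result that we quote.

\begin{theorem}[Aschenbrenner, van den Dries, van der Hoeven]\label{stable}
Let $B_0\supseteq B_1\supseteq\cdots$ be balls with empty intersection, and let $P\in H\{Y\}$ be nonzero. Then there is an $n$ such that $P(a)\sim P(b)$, and in particular $P(a)\ne0$, for all $a,b\in B_n$.
\end{theorem}

\noindent
This is read off from the sources as follows, in their terminology. By \cite[Corollary~11.20]{max}, $H$ is an $\omega$-free newtonian Liouville closed $H$-field. So it has no proper immediate differentially algebraic asymptotic extension \cite[14.0.2]{ADH}. We may assume that the $B_n$ decrease strictly. Points $a_n\in B_n\setminus B_{n+1}$ then form a divergent pseudocauchy sequence in $H$; let $\hat a$ be a pseudolimit in an extension. By \cite[11.4.8]{ADH}, $P$ does not vanish at $(H,\hat a)$. Hence \cite[11.4.3]{ADH} gives $a,\fv\in H$ with $a-\hat a\prec\fv$ such that $P(b)\sim P(a)$ for all $b\in H$ with $b-a\prec\fv$. For large $n$ this covers all $b\in B_n$.

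\medskip\noindent
Theorem~\ref{stable} speaks only about elements of $H$. The next lemma lets us pass to other germs.

\begin{lemma}\label{interp}
Let $Q\in H\{Y\}$ satisfy $Q(u)\prec1$ for all $u\in\cO$, and let $s\in H$, $s>\R$. Then $Q(u)\prec1$ for every $u\in\Cc^\infty$ such that $\delta_s^ju\preceq\ex^{-s/2}$ for all $j$.
\end{lemma}

\begin{proof}
Let $Q$ have order at most $r$, and let $Ju$ be the column $(u,\delta_su,\dots,\delta_s^ru)$. There is a polynomial $F\in H[Z_0,\dots,Z_r]$ with $Q(u)=F(Ju)$ for all $u\in\Cc^\infty$. Let $W$ be the matrix with columns $J1,Js^{-1},\dots,Js^{-r}$. Its entries lie in $\R(s)$, and it is invertible, being the Wronskian matrix of $\R$-linearly independent functions of $s$.

Put $G(Z):=F(WZ)$. For $c\in\R^{r+1}$ we have $G(c)=Q\big(\sum_ic_is^{-i}\big)\in\fo$. By Lagrange interpolation each coefficient of $G$ is a real linear combination of finitely many such values, and so lies in $\fo$. If $u$ is as in the lemma, then the entries of $W^{-1}Ju$ are $\preceq s^N\ex^{-s/2}\prec1$ for some $N$. Hence $Q(u)=G(W^{-1}Ju)\prec1$.
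\end{proof}

\begin{prop}\label{balls}
Every decreasing sequence of balls has nonempty intersection.
\end{prop}

\begin{proof}
Suppose the balls $B_n=a_n+\fm_n\cO$ decrease and have empty intersection. After passing to a subsequence, $\fm_{n+1}\prec\fm_n$ for all $n$. Put
$$s_n:=\log(\fm_n/\fm_{n+1})>\R,\qquad \delta_n:=\delta_{s_n},\qquad y^{[n]}:=(y-a_{n+1})/\fm_n.$$
Consider the nested conditions
$$U_k:\qquad |\delta_n^j\,y^{[n]}|<\ex^{-s_n/2}\quad\text{for all }j,n\le k.$$
We check the hypothesis of Lemma~\ref{glue} for $S_k:=\{a_{k+1}\}$. Take $\theta$ as in \eqref{cutoff} with $\ell:=\min(s_0,\dots,s_k)$, and set $g:=(1-\theta)a_{k+1}+\theta a_{k+2}$. Then (i) and (iii) hold. For (ii), let $n\le k$, so that
$$g^{[n]}=(1-\theta)\,a_{k+1}^{[n]}+\theta\,a_{k+2}^{[n]}.$$
As $a_{k+1},a_{k+2}\in B_{n+1}$, both $a_{k+1}^{[n]}$ and $a_{k+2}^{[n]}$ are $\preceq\ex^{-s_n}$. By (H2), so are all their $\delta_n$-derivatives. Likewise $\ell\preceq s_n$ gives $\delta_n^j\ell\preceq1$ for all $j\ge1$. By the chain rule, each $\delta_n^j\theta$ is therefore bounded on $[\tau,\infty)$, uniformly in large $\tau$. The product rule now gives $|\delta_n^jg^{[n]}|\le M\ex^{-s_n}$ on $[\tau,\infty)$ for $j,n\le k$, with $M$ independent of $\tau$. So (ii) holds for large $\tau$.

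Thus some $y\in\Cc^\omega$ satisfies all $U_k$. Given a nonzero $P\in H\{Y\}$, take $n$ as in Theorem~\ref{stable}. Then Lemma~\ref{interp} applies to
$$Q(Y):=\frac{P(a_{n+1}+\fm_nY)}{P(a_{n+1})}-1,\qquad s:=s_n,\qquad u:=y^{[n]},$$
and yields $P(y)\sim P(a_{n+1})\ne0$. This contradicts (H3).
\end{proof}

\section{Cuts of Countable Type}\label{s3}

\noindent
A \emph{cut} is a downward closed set $C\subseteq H$. It has \emph{countable type} if $C$ has a countable cofinal subset and $H\setminus C$ has a countable coinitial subset. Our aim is to show that no cut has countable type.

\emph{In this section $\Delta$ is a convex subgroup of $(H,+)$}, and hence an $\R$-linear subspace. Let $\Delta^{\downarrow}$ be its downward closure; we say that $\Delta$ has countable type if $\Delta^\downarrow$ has. A coset $\varphi+\Delta$ has two \emph{edges}: the upper edge $\varphi+\Delta^{\downarrow}$ and the lower edge $\{h\in H:h<\varphi+\Delta\}$. If $C$ is either edge, then $\Delta=\{d\in H:C+d=C\}$, and $C$ has countable type iff $\Delta$ has.

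\begin{lemma}\label{edge}
Every cut of countable type is an edge of a coset of a convex subgroup.
\end{lemma}

\begin{proof}
The cuts $\emptyset$ and $H$ are the edges of $H$. Let $C$ be any other cut of countable type, with $a_0\le a_1\le\cdots$ cofinal in $C$ and $b_0\ge b_1\ge\cdots$ coinitial in $H\setminus C$. By Proposition~\ref{balls} the balls $a_k+(b_k-a_k)\cO$ have a common point. After a translation this point is $0$, and after a reflection if necessary, $0\in C$. For $a\in C$ and $b\in H\setminus C$ the ball $a+(b-a)\cO$ contains one of these balls, so $a\preceq b-a$.

If $2C\subseteq C$, then $C$ is the upper edge of the convex subgroup $\{h:|h|\in C\}$. Otherwise take $d\in C$ with $2d\notin C$, so $d>0$, and put $c:=\sup\{r\in\R:rd\in C\}\in[1,2]$. All elements below the coset $cd+d\,\fo$ lie in $C$, and none above it do. Any $a,b$ in this coset satisfy $b-a\prec a$, so the coset is contained in $C$ or disjoint from $C$. Hence $C$ is one of its edges.
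\end{proof}

\noindent
For $\Delta\supseteq\cO$ we define
$$C_\Delta:=\Big\{g\in H:\ \int\ex^g\in\Delta\Big\};$$
the choice of antiderivative does not matter. Comparing integrals shows that $C_\Delta$ is a cut, and $C_\Delta+1=C_\Delta$. For $h\in H$ with $h'>0$ we have $\log h'\in C_\Delta$ iff $h\in\Delta$.

\begin{lemma}\label{derived}
If $\Delta\supseteq\cO$ has countable type, then so has $C_\Delta$.
\end{lemma}

\begin{proof}
Let $g\in H$ and $G=\int\ex^g$. Suppose first that $g\notin C_\Delta$, so $G>\Delta$. Any $b\in H$ with $\Delta<b<G/2$ has $G-b>\R$, and hence $g>\log b'\notin C_\Delta$.

Now suppose $g\in C_\Delta$. If $\Delta\ne\cO$, then any $a\in\Delta$ with $a>\R$ and $a>2|G|$ has $a-G>\R$, and hence $g<\log a'\in C_\Delta$. If $\Delta=\cO$, choose $G\prec1$, so $G<0$. Then any $b\in H$ with $\R<b<-1/G$ has $0<G+1/b\prec1$, and hence $g<\log\big((-1/b)'\big)\in C_\Delta$.

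In each case $a$ or $b$ can be taken from a fixed countable set.
\end{proof}

\noindent
The next proof is the argument of the Abel--Dini theorem on series.

\begin{lemma}\label{abel}
The group $\cO$ does not have countable type.
\end{lemma}

\begin{proof}
Otherwise $C_\cO$ is an edge of some coset $\varphi+\Delta$, by Lemmas~\ref{edge} and~\ref{derived}. Then for every $d\in H$ the elements $\varphi+d$ and $\varphi+4d$ lie on the same side of $C_\cO$. Choose $G=\int\ex^\varphi$ with $G\prec1$ or $1\prec G$, and take $d:=-\frac12\log|G|$. Then $\ex^{\varphi+d}$ and $\ex^{\varphi+4d}$ have antiderivatives $\pm2|G|^{1/2}$ and $-1/G$. Exactly one of these lies in $\cO$, a contradiction.
\end{proof}

\begin{lemma}\label{star}
Let $\Delta\supseteq\cO$ have countable type. Then $C_\Delta$ is an edge of a coset of a convex subgroup $\Delta^*$ of countable type, with $\cO\subseteq\Delta^*\subseteq\Delta$. If $\Delta^*=\Delta$, then $C_\Delta=\log\ell'+\Delta^{\downarrow}$ for some $\ell\in H$ with $\ell>\R$.
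\end{lemma}

\begin{proof}
Lemmas~\ref{edge} and~\ref{derived} provide $\Delta^*$, and $C_\Delta+1=C_\Delta$ gives $\cO\subseteq\Delta^*$. By Lemma~\ref{abel} we can take $\ell\in\Delta$ with $\ell>\R$. Then $\log\ell'\in C_\Delta$, so $\log\ell'+\Delta^*\subseteq C_\Delta$. On the other hand, let $d\in H$, $d>\Delta$. From $\ex^{-d}\prec\ell$ and (H2) we get $d'\ex^{-d}\prec\ell'$, so $\log\ell'+d>\log d'$, and thus $\log\ell'+d\notin C_\Delta$. Both remaining claims follow.
\end{proof}

\begin{cor}\label{chain}
Suppose some cut has countable type. Then there are convex subgroups $\Delta_0\supseteq\Delta_1\supseteq\cdots$ of countable type, all properly containing $\cO$, elements $\varphi_n\in H$, and signs $\varepsilon_n=\pm1$, such that $C_{\Delta_n}$ is the upper edge of $\varphi_n+\Delta_{n+1}$ if $\varepsilon_n=1$ and its lower edge if $\varepsilon_n=-1$. Moreover, we can arrange one of two cases:
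\begin{itemize}
\item the \emph{strict case}: $\Delta_{n+1}\ne\Delta_n$ for all $n$;
\item the \emph{stationary case}: for some $\ell\in H$ with $\ell>\R$ we have $\Delta_n=\Delta_0$, $\varphi_n=\log\ell'$, and $\varepsilon_n=1$ for all $n$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma~\ref{edge} some $\Delta$ has countable type. If $\Delta=\{0\}$, then taking reciprocals shows that $H$ has countable type as well. So we may assume $\Delta\neq\{0\}$, and after dividing by a positive element of $\Delta$, that $\Delta\supseteq\cO$. Now iterate Lemma~\ref{star}, and use Lemma~\ref{abel}. If a group with $\Delta^*=\Delta$ is reached, take that group as $\Delta_0$.
\end{proof}

\section{Proof of Theorem A}\label{s4}

\noindent
\emph{In the first two subsections we assume that some cut has countable type, and fix $\Delta_n$, $\varphi_n$, $\varepsilon_n$ as in Corollary~\ref{chain}.} In the stationary case $\ell$ is as given there; in the strict case $\ell$ is any element of $H$ with $\ell>\R$. Put $\delta:=\delta_\ell$. To a smooth function or germ $y$ we attach $y_0:=y,\ y_1,\ y_2,\dots$ by
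\begin{equation}\label{tower}
y_n'=\exp(\varphi_n+\varepsilon_ny_{n+1}),
\end{equation}
so $y_{n+1}$ is defined wherever $y_n'>0$. Subscripts on $f$ and $g$ have the same meaning. In the stationary case \eqref{tower} reads $\delta y_n=\ex^{y_{n+1}}$.

\subsection*{A criterion}
Call $y\in\Cc^\omega$ \emph{good} if all germs $y_n$ are defined and for each $n$,
$$\Delta_n<y_n<\{h\in H:h>\Delta_n\},\qquad y_{n+1}\prec y_n.$$

\begin{lemma}\label{free}
If $y$ is good, then $P(\ex^y)$ is eventually nonzero for every nonzero $P\in H\{Y\}$.
\end{lemma}

\begin{proof}
Put $z_0:=\ex^y$ and $z_{n+1}:=\exp(\varepsilon_ny_{n+1})$. Then $z_n'=\pm\ex^{\varphi_n}z_nz_{n+1}$. By induction, $z_0^{(n)}=R_n(z_0,\dots,z_n)$ for polynomials
$$R_n\in c_nZ_0\cdots Z_n+H[Z_0,\dots,Z_{n-1}],\qquad c_n\in H\setminus\{0\}.$$
Since $R_0,\dots,R_r$ generate the field $H(Z_0,\dots,Z_r)$ over $H$, they are algebraically independent over $H$. Hence $P(z_0)=F(z_0,\dots,z_r)$ for some $r$ and some nonzero polynomial $F$ over $H$.

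The quotient of two different terms of $F(z_0,\dots,z_r)$ is $\pm\exp\big(h+\sum_im_iy_i\big)$, where $h\in H$ and the $m_i\in\Z$ are not all zero. If $n$ is least with $m_n\ne0$, then $\sum_im_iy_i\sim m_ny_n$. As $\Delta_n$ is an $\R$-linear space, we have $h\prec y_n$ if $h\in\Delta_n$, and $y_n\prec h$ if $h\notin\Delta_n$. Also $y_n\to\infty$. So the exponent tends to $+\infty$ or to $-\infty$. Thus one term dominates all the others, and $P(z_0)$ is asymptotic to it.
\end{proof}

\subsection*{Constructing a good germ}
An \emph{$n$-window} is an interval $I=(a,b)$ of $H$ with $\R<a\in\Delta_n<b$. If $\Delta_n=H$ we take $b=+\infty$ and ignore all upper bounds. For large $t$, let $I(t)$ be the real interval $\big(a(t),b(t)\big)$. An $(n+1)$-window $J$ \emph{controls} $I$ if for all large $t$,
\begin{equation}\label{control}
w\in J(t)\quad\Longrightarrow\quad 2a'(t)<\exp\big(\varphi_n(t)+\varepsilon_nw\big)<\tfrac12b'(t).
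\end{equation}
Every $n$-window is controlled by all sufficiently small $(n+1)$-windows. Indeed, $\log(2a')\in C_{\Delta_n}$ and $\log(b'/2)\notin C_{\Delta_n}$, and the map $w\mapsto\varphi_n+\varepsilon_nw$ takes the upper edge of $\Delta_{n+1}$ to $C_{\Delta_n}$.

\begin{lemma}\label{trap}
Let $J$ control $I$, and let $u,w$ be smooth functions on $[\tau,\infty)$ with $u'=\exp(\varphi_n+\varepsilon_nw)$.
\begin{enumerate}
\item[(1)] If $w(t)\in J(t)$ eventually, then $u(t)\in I(t)$ eventually.
\item[(2)] Let $\tau$ be large enough, depending only on $I$ and $J$. If $u(\tau)\in I(\tau)$ and $w(t)\in J(t)$ for all $t\ge\tau$, then $u(t)\in I(t)$ for all $t\ge\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
At large $t$ with $w(t)\in J(t)$, \eqref{control} gives $(u-a)'>a'>0$ and $(b-u)'>b'/2>0$. This proves (2), and also (1), since $a$ and $b$ tend to $\infty$.
\end{proof}

\begin{prop}\label{good}
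There is a good germ.
\end{prop}

\begin{proof}
Each $\Delta_n$ has countable type. So by recursion on $k$, and for fixed $k$ on $n$, we can choose $n$-windows $I_{k,n}$ for $n\le k$ such that
\begin{itemize}
\item $I_{k+1,n}\subseteq I_{k,n}$, and every $n$-window contains $I_{k,n}$ for some $k$;
\item $I_{k,n+1}$ controls $I_{k,n}$ whenever $n<k$.
\end{itemize}
Let $U_k$ say that $y_0,\dots,y_k$ are defined at $t$ and that
\begin{equation}\label{window}
y_n(t)\in I_{k,n}(t)\qquad(n\le k).
\end{equation}
In the stationary case $U_k$ also requires
\begin{equation}\label{slow}
\delta y_n<y_n^2\ \text{ at $t$}\qquad(n\le k).
\end{equation}
These are open conditions on $\big(t,y(t),\dots,y^{(k+1)}(t)\big)$, and they are nested.

An analytic germ $y$ that satisfies all $U_k$ is good. For $y_n$ lies in every $n$-window, so only $y_{n+1}\prec y_n$ needs checking. In the strict case, $y_{n+1}\prec d\prec y_n$ for any $d\in\Delta_n\setminus\Delta_{n+1}$. In the stationary case, $0<y_{n+1}<2\log y_n$ by \eqref{slow}.

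It remains to verify the hypothesis of Lemma~\ref{glue}, where we let $S_k$ be the set of elements of $H$ that satisfy $U_k$. By (H2),
\begin{equation}\label{auto}
\delta(1/h)\prec1\qquad\text{for all $h\in H$ with $h>\R$.}
\end{equation}
So for elements of $H$ the requirement \eqref{slow} holds eventually whenever \eqref{window} does. In particular, $S_0\ne\emptyset$.

Let $f\in S_k$, so $f_0,\dots,f_k\in H$. Take $p\in I_{k+1,k+1}$ and $h:=\int\exp(\varphi_k+\varepsilon_kp)\in H$. By Lemma~\ref{trap}(1), $h\in I_{k+1,k}\subseteq I_{k,k}$. For large $\tau$ and $\theta$ as in \eqref{cutoff}, define $g_k$ on $[\tau,\infty)$ by
$$\frac1{g_k}=\frac{1-\theta}{f_k}+\frac{\theta}{h}.$$
Then define $g_{k-1},\dots,g_0$ in turn by integrating \eqref{tower}, with $g_n(\tau)=f_n(\tau)$. We show that $g:=g_0$ has properties (i)--(iii) of Lemma~\ref{glue}.

Near $\tau$ we have $g_k=f_k$, and hence $g_n=f_n$ for all $n\le k$. This is (i). Eventually $g_k=h$ and $g_{k+1}=p$. So the germs of $g_k,\dots,g_0$ lie in $H$ by (H1), and $g_n\in I_{k+1,n}$ for $n\le k+1$ by Lemma~\ref{trap}(1) and downward induction. This is (iii).

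For (ii), note that $g_k(t)$ lies between $f_k(t)$ and $h(t)$, and thus in $I_{k,k}(t)$, for all $t\ge\tau$. By Lemma~\ref{trap}(2) and downward induction, $g$ satisfies \eqref{window} on $[\tau,\infty)$. This finishes the strict case.

In the stationary case we prove $\delta g_n<g_n^2$ on $[\tau,\infty)$, again by downward induction. For $n=k$ we have
$$\delta(1/g_k)=(1-\theta)\,\delta(1/f_k)+\theta\,\delta(1/h)+(\delta\theta)\,(1/h-1/f_k),$$
where $|\delta\theta|\le\max|\chi'|$. By \eqref{auto} this has absolute value less than $1$ on $[\tau,\infty)$ once $\tau$ is large, which gives the claim. Now let $n<k$ and assume the claim for $n+1$. Since $\delta g_n=\ex^{g_{n+1}}$, we must show that
$$D:=2\log g_n-g_{n+1}$$
is positive on $[\tau,\infty)$. We have $D(\tau)>0$ because $f$ satisfies $U_k$ at $\tau$. At a zero of $D$,
$$\delta D=2\ex^{g_{n+1}/2}-\delta g_{n+1}>2\ex^{g_{n+1}/2}-g_{n+1}^2>0,$$
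since for large $\tau$ we have $g_{n+1}>6$ on $[\tau,\infty)$ by \eqref{window}. So $D$ has no first zero, and therefore stays positive.
\end{proof}

\subsection*{Conclusion}
Lemma~\ref{free} and Proposition~\ref{good} together contradict (H3). Hence no cut in a maximal analytic Hardy field has countable type.

Now let $E$, $A$, $B$ be as in Theorem~A. By Zorn's lemma, $E$ is contained in a maximal analytic Hardy field $H$. If no $y\in H$ satisfied $A<y<B$, then the downward closure of $A$ in $H$ would be a cut with $A$ cofinal in it and $B$ coinitial in its complement. That cut would have countable type, which is impossible. \qed

\subsection*{Smooth and arbitrary Hardy fields}
Theorem~\ref{stable} holds, by the same references, for maximal smooth Hardy fields and for maximal Hardy fields. In the smooth case the proof above goes through with Whitney's theorem omitted. For arbitrary Hardy fields, omit it as well, and in Lemma~\ref{glue} choose $\tau_k$ so large that the finitely many germs used at step $k$ are of class $\Cc^{k+2}$ on $[\tau_k,\infty)$. The glued germ is then eventually of class $\Cc^d$ for each $d$, which is all that is needed. This recovers the main theorem of \cite{fgh}.

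\begin{thebibliography}{99}

\bibitem{Alling}
N. L. Alling, \emph{On the existence of real-closed fields that are $\eta_\alpha$-sets of power $\aleph_\alpha$}, Trans. Amer. Math. Soc. \textbf{103} (1962), 341--352.

\bibitem{AD}
M. Aschenbrenner, L. van den Dries, \emph{Analytic Hardy fields}, Compos. Math. \textbf{161} (2025), no.~12, 3338--3379.

\bibitem{ADH}
M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud., vol.~195, Princeton University Press, 2017.

\bibitem{couples}
M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Revisiting closed asymptotic couples}, Proc. Edinb. Math. Soc. (2) \textbf{65} (2022), 530--555.

\bibitem{fgh}
M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Filling gaps in Hardy fields}, J. Reine Angew. Math. \textbf{815} (2024), 107--172.

\bibitem{max}
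M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{The theory of maximal Hardy fields}, preprint, \texttt{arXiv:2408.05232} (numbering as cited in \cite{AD}).

\bibitem{Kuhlmann}
F.-V. Kuhlmann, \emph{Selected methods for the classification of cuts, and their applications}, \texttt{arXiv:1803.07806}, 2018.

\bibitem{Nara}
R. Narasimhan, \emph{Analysis on Real and Complex Manifolds}, 2nd ed., North-Holland, Amsterdam, 1973.

\bibitem{Ros}
M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. \textbf{93} (1983), 297--311.

\bibitem{S}
G. Sj\"odin, \emph{Hardy-fields}, Ark. Mat. \textbf{8} (1970), 217--237.

\bibitem{Whitney}
H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
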